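\documentclass{article}

\usepackage{amsfonts,amssymb,latexsym,amsmath}
\usepackage{hyperref}

\renewcommand{\phi}{\varphi}
\newcommand{\nul}{{\bf0}}
\newcommand{\rd}{{\mathbb R}^d}
\newcommand{\zd}{{\mathbb Z}^d}
\newcommand{\td}{{\mathbb T}^d}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\n}{{\mathbb N}}
\newcommand{\h}{\widehat}
\newcommand{\w}{\widetilde}
\newcommand{\B}{{\mathcal B}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\Bes}{{\mathbb B}_{p,1}^{d/p+N}(M)}
\def\supp{\operatorname{supp}}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\title{A short proof of the $L_p$-error estimates \\ for sampling-type operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A short proof is given for the estimates of Kolomoitsev and Skopina on the $L_p$-error, $1\le p<\infty$, of sampling-type quasi-projection operators $Q_j(f,\phi,\w\phi)$ with a matrix dilation. On band-limited functions, the error is written as a single integral operator. The Strang-Fix and compatibility conditions make the moments of its kernel vanish, and the estimate follows from Taylor's formula. This one argument gives both of their main theorems. All auxiliary inequalities are proved as well.
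\end{abstract}

\bigskip

\textbf{Keywords.} Quasi-projection operators, Strang-Fix conditions, Zak transform, Moduli of smoothness, Anisotropic Besov space.

\medskip

\textbf{AMS Subject Classification.} 41A35, 41A25, 41A17, 42B10, 94A20

\section{Introduction}

By the Kotel'nikov--Shannon formula, a function $f\in L_2(\mathbb R)$ with spectrum in $[-2^{j-1},2^{j-1}]$ is recovered from its samples:
$$
f(x)=\sum_{k\in\z}f(-2^{-j}k)\,{\rm sinc}(2^jx+k),\qquad {\rm sinc}\,x=\frac{\sin\pi x}{\pi x}.
$$
If sinc is replaced by a function $\phi$, point evaluation by a distribution $\w\phi$, and the number $2$ by a matrix $M$, the right-hand side becomes the quasi-projection operator
$$
Q_j(f,\phi,\w\phi)=|\det M|^j\sum_{k\in\zd}\langle f,\w\phi(M^j\cdot+k)\rangle\,\phi(M^j\cdot+k).
$$
When $\w\phi$ is a function, one obtains the scaling expansions of wavelet theory and the Kantorovich-type operators (see, e.g.,~\cite{Jia2,LJC}). Distributions $\w\phi$ were treated by Krivoshein and Skopina~\cite{KS} for $p\ge2$. Kolomoitsev and Skopina~\cite[Theorems~16 and~17]{KS19} then estimated the error for all $1\le p<\infty$ by moduli of smoothness and best approximations. They later weakened the assumptions and included $p=\infty$, see~\cite{KS20,KSu}. Recent results in the Sobolev spaces $H^s$ can be found in~\cite{KK}.

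The goal of this paper is to prove the two theorems of~\cite{KS19} in a simpler way. For a band-limited function $T$, we show that
$$
T(x)-Q_0(T,\phi,\w\phi)(x)=\int_{\rd}K(x,y)\,T(x+y)\,dy,
$$
where $K(x,\cdot)$ decays and is orthogonal to polynomials of low degree. It then suffices to subtract from $T(x+y)$ its Taylor polynomial at $x$. Only elementary Fourier analysis is used, and no result of the cited papers is assumed.

\section{Notation}

For $x,y\in\rd$ and $\beta\in\zd_+$, the symbols $(x,y)$, $|x|$, $x^\beta$, $\beta!$, $D^\beta$ have their usual meaning, and $[\beta]=\beta_1+\dots+\beta_d$. We put $\td=[-1/2,1/2]^d$; ``periodic'' means $\zd$-periodic. Further, $L_p=L_p(\rd)$, $\langle f,g\rangle=\int_{\rd}f\overline g$, and $\mathcal Ff(\xi)=\h f(\xi)=\int_{\rd}f(x)e^{-2\pi i(x,\xi)}dx$. The spectrum of $f$ is the support of the distribution $\h f$.

We fix a real $d\times d$ matrix $M$ with all eigenvalues of modulus greater than $1$, so that $\|M^{-j}\|\to0$ as $j\to\infty$. We write $m=|\det M|$ and $\phi_{jk}=m^{j/2}\phi(M^j\cdot+k)$. We also fix $1\le p<\infty$, $N\ge0$, $s\in\n$, $\delta\in(0,1/2)$, and set
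$$
\frac1q=1-\frac1p,\qquad \gamma=\frac1p+\frac Nd,\qquad r=s+d+1,\qquad U=2\delta\td .
$$
The norm in $C^r(U)$ is $\max_{[\beta]\le r}\max_U|D^\beta h|$. Constants $C$ may depend only on $d$, on these fixed data, and on $\phi$, $\w\phi$.

Let $\phi^\circ=\sum_{k\in\zd}|\phi(\cdot+k)|$. The space $\LL_p$ consists of all $\phi$ with $\|\phi\|_{\LL_p}:=\|\phi^\circ\|_{L_p(\td)}<\infty$, and $\LL_q$ is defined likewise. Both are contained in $L_1$.

For a nonsingular matrix $A$ with transpose $A^*$, let
$$
\B_{A,p}=\{g\in L_p:\ \supp\h g\subset A^*\td\},\qquad E_A(f)_p=\inf_{g\in\B_{A,p}}\|f-g\|_p .
$$
In~\cite{KS19} this definition is printed with $A$ in place of $A^*$. The transpose is needed for the rescaling used there, and the same authors include it in~\cite{KS20,KSu}. Without it the first estimate of~\cite[Theorem~16]{KS19} is false for some nonsymmetric $M$, see Remark~\ref{remT}. A function $f\in L_p$ belongs to the anisotropic Besov space $\Bes$ if $\sum_{\nu\ge1}m^{\gamma\nu}E_{M^\nu}(f)_p<\infty$.

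The moduli of smoothness are
$$
\Omega_s(f,M^{-j})_p=\sup_{|M^jt|<1}\|\Delta_t^sf\|_p,\qquad \omega_s(f,1)_p=\sup_{|t|<1}\|\Delta_t^sf\|_p,
$$
where $\Delta_t^sf=\sum_{\nu=0}^s(-1)^\nu\binom s\nu f(\cdot+\nu t)$. For $n\in\n$, the function $\Delta_t^sf$ is a sum of $n^s$ translates of $\Delta_{t/n}^sf$. Taking $|t|<n\le|t|+1$, we get
\begin{equation}\label{mod}
\|\Delta_t^sf\|_p\le(1+|t|)^s\,\omega_s(f,1)_p,\qquad t\in\rd .
\end{equation}

Finally, we fix an even function $\eta\in C^\infty(\rd)$, $\eta\ge0$, equal to $1$ near $\td$ and supported in the interior of $2\td$. We put $\rho=\mathcal F^{-1}\eta$, $\rho_A=|\det A|\,\rho(A\cdot)$, and $\rho_a=\rho_{aI}$ for $a>0$, where $I$ is the identity matrix. Then $\int\rho_A=1$, the spectrum of $\rho_A$ lies in $2A^*\td$, and
\begin{equation}\label{rep}
g=g*\rho_A,\qquad g\in\B_{A,p}.
\end{equation}
In particular, every $g\in\B_{A,p}$ is smooth, and $g$ and all its derivatives are bounded and belong to $\B_{A,p}$.

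\section{Preliminary information and auxiliary results}

The order of approximation is governed by two conditions.

\begin{defi}
A function $\phi$ satisfies the {\em Strang-Fix conditions} of order $s$ if $D^\beta\h\phi(l)=0$ for all $l\in\zd\setminus\{\nul\}$ and $[\beta]<s$. We call $\phi$ and $\w\phi$ {\em compatible} of order $s$ if $D^\beta(1-\h\phi\,\overline{\h{\w\phi}})(\nul)=0$ for all $[\beta]<s$.
\end{defi}

The main step in~\cite{KS19} is to estimate the error on band-limited functions, and two different arguments are used for it. In the first theorem, the Fourier transform of $Q_0(T,\phi,\w\phi)$ is found from a lemma of~\cite{KS} and Carleson's theorem. An auxiliary generator is then built for each multi-index of length $s$, and a periodic factor is moved from it to $\w\phi$. In the second theorem, where $\phi$ has compact support, the problem is reduced to results of Jia~\cite{Jia1,Jia2}. The paper~\cite{KS20} follows a similar scheme, refined by Fourier multipliers.

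The argument closest to ours is the one for $p=\infty$ in~\cite[Section~5]{KSu}. There the error is expanded by Poisson summation into a series over $l\in\zd$. Each $\h\phi(\cdot+l)$ is replaced by its Taylor remainder, the dilates of these remainders are estimated in Wiener's algebra, and the term $l=\nul$ is treated separately. We keep the series together as one function, the Zak transform~\cite{Zak} of $\phi$, and apply Taylor's formula to $T$.

The ingredients of our proof have a long history. Testing a scheme on exponentials is the idea behind the $L_2$ error kernel of Blu and Unser~\cite{BU}. Combining polynomial reproduction with local polynomial approximation goes back to Strang and Fix~\cite{SF}; for integral operators see~\cite{LJC}. The reduction to band-limited functions and the telescoping in Lemma~\ref{lemC} are taken from~\cite{KS19}.

The next three lemmas are known, and we prove them so that no part of the work is left to references. The first contains the inequalities of Jackson (see~\cite{Nik}) and of Nikol'skii and Stechkin (see~\cite{KT,Wil}).

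\begin{lem}\label{lemJ}
$(i)$ If $f\in L_p$, then $E_{\delta I}(f)_p\le C\omega_s(f,1)_p$.

$(ii)$ If $T\in\B_{I,p}$ and $[\beta]=s$, then $\|D^\beta T\|_p\le C\omega_s(T,1)_p$.
\end{lem}

{\bf Proof.} For $\nu\in\n$, we have $\int f(\cdot+\nu t)\rho_a(t)\,dt=f*\rho_{a/\nu}$. With $a=\delta/2$, these functions lie in $\B_{\delta I,p}$. Hence $f-\int\Delta_t^sf\,\rho_{\delta/2}(t)\,dt\in\B_{\delta I,p}$, and $(i)$ follows from~\eqref{mod}.

With $a=s$, integration by parts and~\eqref{rep} give
$$
\int_{\rd}T(\cdot+\nu t)\,D^\beta\rho_s(t)\,dt=(-\nu)^s(D^\beta T)*\rho_{s/\nu}=(-\nu)^sD^\beta T,\qquad 1\le\nu\le s.
$$
For $\nu=0$ the integral is zero. Since $\sum_{\nu=0}^s(-1)^\nu\binom s\nu(-\nu)^s=s!$, we obtain
$$
s!\,D^\beta T=\int_{\rd}\Delta_t^sT\;D^\beta\rho_s(t)\,dt,
$$
and $(ii)$ follows from~\eqref{mod}.~~$\Diamond$

\medskip

The second lemma contains an inequality of Plancherel--P\'olya type (cf.~\cite[Theorem~4.3.1]{TB}).

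\begin{lem}\label{lemPP}
$(i)$ If $\mu\in\z_+$, $g\in\B_{M^\mu,p}$, and $x\in\rd$, then
$$
\sum_{k\in\zd}|g(x+k)|^p\le Cm^\mu\|g\|_p^p .
$$

$(ii)$ For every nonsingular $A$, the set $\B_{A,p}\cap L_2$ is dense in $\B_{A,p}$.
\end{lem}

{\bf Proof.} By~\eqref{rep} and H\"older's inequality, $|g|^p\le\|\rho\|_1^{p-1}\,|g|^p*|\rho_{M^\mu}|$. Since $\sup_{\mu\ge0}\|M^{-\mu}\|<\infty$, we have $|\rho_{M^\mu}(y)|\le Cm^\mu(1+|y|)^{-d-1}$. Summing over the points $x+k$ gives $(i)$.

If $g\in\B_{A,p}$ and $0<\varepsilon<1$, then $g((1-\varepsilon)x)\,\rho_A(\varepsilon x/2)/\rho_A(\nul)$ lies in $L_2$, because $g$ is bounded. Its spectrum lies in $(1-\varepsilon)A^*\td+\varepsilon A^*\td=A^*\td$, and it tends to $g$ in $L_p$ as $\varepsilon\to0$. This gives $(ii)$.~~$\Diamond$

\begin{lem}\label{lemL} {\sc (See~\cite{Jia0,NU}.)}
If $\phi\in\LL_p$, $\w\phi\in\LL_q$, $a\in\ell_p(\zd)$, and $f\in L_p$, then
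$$
\Big\|\sum_{k\in\zd}a_k\phi_{0k}\Big\|_p\le\|\phi\|_{\LL_p}\|a\|_{\ell_p},\qquad
\|\{\langle f,\w\phi_{0k}\rangle\}_k\|_{\ell_p}\le\|\w\phi\|_{\LL_q}\|f\|_p .
$$
\end{lem}

{\bf Proof.} H\"older's inequality gives $|\sum_ka_k\phi_{0k}|^p\le(\phi^\circ)^{p-1}\sum_k|a_k|^p|\phi_{0k}|$, and $\int_{\rd}(\phi^\circ)^{p-1}|\phi_{0k}|=\|\phi\|_{\LL_p}^p$. This proves the first inequality, whose analogue for the exponent $\infty$ is obvious. Applying it to $\w\phi$ with the exponent $q$, we get the second one by duality.~~$\Diamond$

\medskip

We turn to the distributions. Following~\cite{KS19}, we write $\w\phi\in\mathcal S'_{N,p}$ if $\w\phi$ is a tempered distribution, $\h{\w\phi}$ is a function with $|\h{\w\phi}(\xi)|\le C(1+|\xi|)^N$, and the operator $\Lambda T=\mathcal F^{-1}(\overline{\h{\w\phi}}\,\h T)$ satisfies
\begin{equation}\label{DefS}
\|\Lambda T\|_p\le Cm^{N\mu/d}\|T\|_p,\qquad T\in\B_{M^\mu,p}\cap L_2,\quad\mu\in\z_+ .
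\end{equation}
For such $T$ we have $\h T\in L_1$, and we define the sequence $c(T)=\{c_k(T)\}_{k\in\zd}$ by
\begin{equation}\label{ck}
c_k(T)=\langle\h T,\h{\w\phi_{0k}}\rangle=\int_{\rd}\h T(\xi)\overline{\h{\w\phi}(\xi)}e^{-2\pi i(k,\xi)}d\xi=\Lambda T(-k).
\end{equation}
Call a sequence $T_\mu\in\B_{\delta M^\mu,p}\cap L_2$, $\mu\in\z_+$, {\em admissible} for $f$ if
$$
S(\{T_\mu\}):=\sum_{\mu=0}^\infty m^{\gamma\mu}\|f-T_\mu\|_p<\infty .
$$

\begin{lem}\label{lemC}
Let $\w\phi\in\mathcal S'_{N,p}$ and $f\in\Bes$. Then admissible sequences exist, and
\begin{equation}\label{inf}
\inf S(\{T_\mu\})=\sum_{\mu=0}^\infty m^{\gamma\mu}E_{\delta M^\mu}(f)_p .
\end{equation}
For each of them, $c(T_\mu)$ converges in $\ell_p$ to the same limit $c(f)$, and
\begin{equation}\label{tail}
\|c(f)-c(T_0)\|_{\ell_p}\le C\,S(\{T_\mu\}).
\end{equation}
\end{lem}

{\bf Proof.} Choose $\mu_0$ so that $(M^*)^{-\nu}\td\subset\delta\td$ for all $\nu\ge\mu_0$. Then
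\begin{equation}\label{nest}
\B_{M^\mu,p}\subset\B_{\delta M^\nu,p}\subset\B_{M^\nu,p},\qquad\nu\ge\mu+\mu_0 .
\end{equation}
Hence the series in~\eqref{inf} converges, and Lemma~\ref{lemPP}$(ii)$ gives the first claim. By~\eqref{ck}, Lemma~\ref{lemPP}$(i)$, and~\eqref{DefS},
$$
\|c(T)\|_{\ell_p}\le Cm^{\mu/p}\|\Lambda T\|_p\le Cm^{\gamma\mu}\|T\|_p,\qquad T\in\B_{M^\mu,p}\cap L_2 .
$$
We apply this to $T_{\mu+1}-T_\mu$, which lies in $\B_{M^{\mu+\mu_0+1},p}$ by~\eqref{nest}, and sum over $\mu$. This proves the convergence and~\eqref{tail}. If $\{T'_\mu\}$ is another admissible sequence, even for another $\delta\in(0,1]$, then $\|c(T_\mu)-c(T'_\mu)\|_{\ell_p}\le Cm^{\gamma\mu}\|T_\mu-T'_\mu\|_p\to0$.~~$\Diamond$

\begin{defi}\label{defQ}
Let $\phi\in\LL_p$, $\w\phi\in\mathcal S'_{N,p}$, $f\in\Bes$, and $j\in\z_+$. We set
$$
\langle f,\w\phi_{jk}\rangle=m^{-j/2}c_k(f(M^{-j}\cdot)),\qquad
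Q_jf=Q_j(f,\phi,\w\phi)=\sum_{k\in\zd}\langle f,\w\phi_{jk}\rangle\phi_{jk}.
$$
If $\w\phi\in\LL_q$, we use the same formulas for all $f\in L_p$, with $c_k(f)=\int f\,\overline{\w\phi_{0k}}$.
\end{defi}

This is the operator of~\cite{KS19}, because the near-best approximants used there form an admissible sequence. For $\w\phi\in\LL_q$, the two meanings of $c_k$ agree on the functions $T$ in~\eqref{ck} by Fubini's theorem, and hence on $\Bes$ by Lemma~\ref{lemL}. For $g=m^{-j/p}f(M^{-j}\cdot)$, a change of variables gives
\begin{equation}\label{scale}
\begin{gathered}
E_{aM^\mu}(g)_p=E_{aM^{\mu+j}}(f)_p\quad(a>0),\qquad \omega_s(g,1)_p=\Omega_s(f,M^{-j})_p,\\
\|g-Q_0g\|_p=\|f-Q_jf\|_p .
\end{gathered}
\end{equation}
The first identity shows that $g\in\Bes$ whenever $f\in\Bes$, so Definition~\ref{defQ} makes sense. The series for $Q_jf$ converges unconditionally in $L_p$ by Lemma~\ref{lemL}.

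\section{Main results}

For $\phi\in L_1$, consider the Zak transform in the form
$$
Z(x,\xi)=\sum_{k\in\zd}\phi(x+k)e^{-2\pi i(x+k,\xi)}.
$$
For almost every $x$, namely when $\phi^\circ(x)<\infty$, the series converges absolutely and is continuous in $\xi$. The function $Z$ is periodic in $x$, and termwise integration gives its Fourier coefficients:
\begin{equation}\label{Zc}
\int_{\td}Z(x,\xi)e^{-2\pi i(l,x)}dx=\h\phi(\xi+l),\qquad l\in\zd .
\end{equation}
Both theorems of~\cite{KS19} are special cases of the following statement.

\begin{theo}\label{thZ}
Let $\phi\in\LL_p$ and $\w\phi\in\mathcal S'_{N,p}$. Suppose that
\begin{itemize}
\item[$a)$] $\h{\w\phi}\in C^r(U)$;
\item[$b)$] there is a periodic $\Phi\in L_p(\td)$ such that, for almost every $x$, $Z(x,\cdot)\in C^r(U)$ and $\|Z(x,\cdot)\|_{C^r(U)}\le\Phi(x)$;
\item[$c)$] $\phi$ satisfies the Strang-Fix conditions of order $s$, and $\phi$, $\w\phi$ are compatible of order $s$.
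\end{itemize}
Then, for all $f\in\Bes$ and $j\in\z_+$,
\begin{equation}\label{main1}
\|f-Q_jf\|_p\le C\bigg(\Omega_s(f,M^{-j})_p+m^{-j(\frac1p+\frac Nd)}\sum_{\nu=j}^\infty m^{(\frac1p+\frac Nd)\nu}E_{\delta M^\nu}(f)_p\bigg).
\end{equation}
If in addition $\w\phi\in\LL_q$, then, for all $f\in L_p$ and $j\in\z_+$,
\begin{equation}\label{main2}
\|f-Q_jf\|_p\le C\,\Omega_s(f,M^{-j})_p .
\end{equation}
The constant $C$ is independent of $f$ and $j$.
\end{theo}

{\bf Proof.} We may assume that $\Phi\ge1$. Set
$$
\sigma(x,\xi)=\eta(\xi/\delta)\Big(1-\overline{\h{\w\phi}(\xi)}\,Z(x,\xi)\Big),\qquad
K(x,y)=\int_{\rd}\sigma(x,\xi)e^{-2\pi i(y,\xi)}d\xi .
$$
By $a)$ and $b)$, for almost every $x$ the function $\sigma(x,\cdot)$ is supported inside $U$ and has $C^r$-norm at most $C\Phi(x)$. Integrating by parts $r$ times, we get
\begin{equation}\label{decay}
|K(x,y)|\le C\,\Phi(x)(1+|y|)^{-s-d-1}.
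\end{equation}

Let $[\beta]<s$. By~\eqref{Zc} and differentiation under the integral sign, which $b)$ permits, the Fourier coefficients of the periodic function $D_\xi^\beta\sigma(\cdot,\nul)$ are
$$
D^\beta\big(1-\overline{\h{\w\phi}}\,\h\phi\big)(\nul)\quad(l=\nul),\qquad
-D^\beta\big(\overline{\h{\w\phi}}\,\h\phi(\cdot+l)\big)(\nul)\quad(l\ne\nul).
$$
All of them vanish by $c)$. Since $\sigma(x,\xi)=\int K(x,y)e^{2\pi i(y,\xi)}dy$, it follows that, for almost every $x$,
\begin{equation}\label{mom}
\int_{\rd}K(x,y)\,y^\beta dy=(2\pi i)^{-[\beta]}D_\xi^\beta\sigma(x,\nul)=0,\qquad[\beta]<s .
\end{equation}

Now let $T\in\B_{\delta I,p}\cap L_2$. We insert~\eqref{ck} into $Q_0T(x)=\sum_kc_k(T)\phi(x+k)$ and note that $\eta(\xi/\delta)=1$ on $\supp\h T$. Since $\h T\in L_1$, Fubini's theorem gives, for almost every $x$,
$$
T(x)-Q_0T(x)=\int_{\rd}\sigma(x,\xi)\h T(\xi)e^{2\pi i(x,\xi)}d\xi=\int_{\rd}K(x,y)\,T(x+y)\,dy .
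$$
By~\eqref{mom}, we may replace $T(x+y)$ here by the Taylor remainder
$$
R_y(x)=T(x+y)-\sum_{[\beta]<s}\frac{y^\beta}{\beta!}D^\beta T(x)
=\sum_{[\beta]=s}\frac{s\,y^\beta}{\beta!}\int_0^1(1-t)^{s-1}D^\beta T(x+ty)\,dt .
$$
The first expression shows that $R_y\in\B_{I,p}$. The second one and Lemma~\ref{lemJ}$(ii)$ give $\|R_y\|_p\le C|y|^s\omega_s(T,1)_p$. Moreover, by Lemma~\ref{lemPP}$(i)$,
$$
\|\Phi R_y\|_p^p=\int_{\td}\Phi(x)^p\sum_{k\in\zd}|R_y(x+k)|^pdx\le C\|R_y\|_p^p .
$$
Thus~\eqref{decay} and Minkowski's inequality yield
\begin{equation}\label{band}
\|T-Q_0T\|_p\le C\int_{\rd}\frac{\|\Phi R_y\|_p}{(1+|y|)^{s+d+1}}\,dy\le C\omega_s(T,1)_p .
\end{equation}

It remains to pass from $T$ to $f$. By~\eqref{scale}, we may take $j=0$. We write
$$
f-Q_0f=(f-T)+(T-Q_0T)+(Q_0T-Q_0f).
$$
Using~\eqref{band}, the bound $\omega_s(T,1)_p\le\omega_s(f,1)_p+2^s\|f-T\|_p$, and Lemma~\ref{lemL}, we obtain
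$$
\|f-Q_0f\|_p\le C\big(\omega_s(f,1)_p+\|f-T\|_p+\|c(f)-c(T)\|_{\ell_p}\big).
$$
For $f\in\Bes$, let $T=T_0$ be the first term of an admissible sequence. By~\eqref{tail}, the last two terms are at most $CS(\{T_\mu\})$, and~\eqref{inf} gives~\eqref{main1}. For $\w\phi\in\LL_q$ and $f\in L_p$, they are at most $C\|f-T\|_p$ by Lemma~\ref{lemL}. The infimum of $\|f-T\|_p$ is $E_{\delta I}(f)_p$ by Lemma~\ref{lemPP}$(ii)$, and Lemma~\ref{lemJ}$(i)$ gives~\eqref{main2}.~~$\Diamond$

\medskip

The next statement is the main theorem of Kolomoitsev and Skopina~\cite[Theorem~16]{KS19}.

\begin{theo}\label{th16}
Let $1\le p<\infty$, $N\ge0$, $s\in\n$, $\delta\in(0,1/2)$, $\phi\in\LL_p$, and $\w\phi\in\mathcal S'_{N,p}$. Assume that
\begin{itemize}
\item[$1)$] $\h{\w\phi}\in C^{s+d+1}(2\delta\td)$;
\item[$2)$] $\h\phi\in C^{s+d+1}(2\delta\td+l)$ for every $l\in\zd$;
\item[$3)$] $\phi$ satisfies the Strang-Fix conditions of order $s$;
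\item[$4)$] $\phi$ and $\w\phi$ are compatible of order $s$;
\item[$5)$] $\sum_{l\ne\nul}\sup_{\xi\in2\delta\td}|D^\beta\h\phi(\xi+l)|<\infty$ whenever $s\le[\beta]\le s+d+1$.
\end{itemize}
Then~\eqref{main1} holds for all $f\in\Bes$ and $j\in\z_+$. If also $\w\phi\in\LL_q$, then~\eqref{main2} holds for all $f\in L_p$ and $j\in\z_+$.
\end{theo}

{\bf Proof.} Only condition $b)$ of Theorem~\ref{thZ} has to be checked. For $l\ne\nul$, condition $3)$ and the mean value theorem bound the derivatives of $\h\phi(\cdot+l)$ of order less than $s$ on $U$ by those of order $s$, with a constant independent of $l$. So $2)$ and $5)$ give $B:=\sum_{l\in\zd}\|\h\phi(\cdot+l)\|_{C^r(U)}<\infty$. By~\eqref{Zc}, for each $\xi\in U$ and almost every $x$,
$$
Z(x,\xi)=\sum_{l\in\zd}\h\phi(\xi+l)e^{2\pi i(l,x)}.
$$
Both sides are continuous in $\xi$. Taking a countable dense set of points $\xi$, we see that for almost every $x$ the equality holds on all of $U$. Thus $b)$ holds with $\Phi\equiv B$.~~$\Diamond$

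\medskip

The second theorem of that paper~\cite[Theorem~17]{KS19} is the case of a compactly supported $\phi\in L_p$ in the following statement.

\begin{theo}\label{th17}
The conclusions of Theorem~\ref{th16} remain true if conditions $2)$ and $5)$ are replaced by $(1+|\cdot|)^{s+d+1}\phi\in\LL_p$.
\end{theo}

{\bf Proof.} Termwise differentiation of the series defining $Z$ shows that $b)$ holds with $\Phi(x)=(2\pi)^r\sum_{k\in\zd}(1+|x+k|)^r|\phi(x+k)|$.~~$\Diamond$

\begin{rem}\label{remT}
Estimate~\eqref{main1} can fail if $\B_{A,p}$ is defined with $A\td$ in place of $A^*\td$. Estimate~\eqref{main2} is not affected, since every $\w\phi\in L_1$ satisfies~\eqref{DefS} under either definition.
\end{rem}

{\bf Proof.} The second claim is Young's inequality. For the first, let $d=2$, $p=s=1$, $N=0$, let $\w\phi$ be the Dirac delta-function, and let
$$
\phi(x)=(1-|x_1|)_+(1-|x_2|)_+,\qquad M=3\begin{pmatrix}1&\sqrt2\\0&1\end{pmatrix}.
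$$
Since $\h\phi(\xi)={\rm sinc}^2\xi_1\,{\rm sinc}^2\xi_2$, conditions $1)$--$5)$ hold. Also $\mathbb T^2\subset M\mathbb T^2$. Take a Schwartz function $g\ge0$ with $g(\nul)>0$ and spectrum in $\delta\mathbb T^2$, and put $f_j=g((M^*)^j\cdot)$. The spectrum of $f_j$ lies in $\delta M^\nu\mathbb T^2$ for all $\nu\ge j$. So, without the transpose, \eqref{main1} would give $\|Q_jf_j\|_1\le C\|f_j\|_1$, that is,
$$
\sum_{k\in\z^2}g\big((M^*)^jM^{-j}k\big)\le C\|g\|_1\qquad\text{for all } j\in\z_+ .
$$
Let $(j,n)$ run through the infinitely many positive solutions of $j^2-2n^2=1$, and put $\varepsilon=j-n\sqrt2=(j+n\sqrt2)^{-1}$. The matrix $(M^*)^jM^{-j}$ maps $(2n,1)^T$ to $v=-(\sqrt2\,\varepsilon,\varepsilon^2)^T$, and $v\to\nul$. The sum above is therefore at least $\sum_{\nu\in\z}g(\nu v)$, which tends to infinity. This is a contradiction.~~$\Diamond$

\section{Conclusions}

The error estimates of~\cite{KS19} follow from the decay~\eqref{decay} and the vanishing moments~\eqref{mom} of one kernel. This simplifies the earlier proofs in three ways. First, there are no auxiliary generators, no multiplier estimates for Taylor remainders, and no use of Carleson's theorem. Second, both theorems come from the same argument, so Jia's results are not needed, and compact support is relaxed to a decay condition. Third, the inequalities of Jackson, Nikol'skii--Stechkin, and Plancherel--P\'olya, which were quoted in~\cite{KS19}, are each derived in a few lines from the function $\rho$. The further results of~\cite{KS20,KSu}, such as those under multiplier assumptions or for $p=\infty$, are not claimed here.

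\end{document}
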